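# Iterated traces commute by a handle slide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell and Ponto, following Ben-Zvi and Nadler, proved that the two iterated traces of a 2-cell $MN\Rightarrow NM$ on a 2-dualizable object of a symmetric monoidal bicategory are equal. We give a short proof from the definitions. The two adjoints of the evaluation provide two moves that reconnect wires. These moves satisfy an exchange identity, which is an instance of the interchange law. One application of the identity shows that the shadows are dualizable, and a second proves the theorem.

## 1. The theorem and its history

### Statement

Let $\mathcal B$ be a symmetric monoidal bicategory with unit $I$ and symmetry $\sigma$. The category $\mathcal V=\mathcal B(I,I)$ is symmetric monoidal, with unit $\mathbf 1$ and symmetry $\gamma$. As in [CP], we compose 1-cells from left to right and suppress associativity and unit constraints. The symbol $\circ$ denotes composition of 2-cells, from right to left.

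A *dual pair* $(u,v)$ of 1-cells has 2-cells $\eta:1\Rightarrow uv$ and $\epsilon:vu\Rightarrow 1$ satisfying the triangle identities.

An object $A$ is *dualizable* if there are 1-cells $C:I\to A\otimes A^\vee$ and $E:A^\vee\otimes A\to I$ whose two zigzag composites are isomorphic to identities. We call $(C\otimes 1_A)(1_A\otimes E)$ the *snake*, and fix an isomorphism
$$\zeta:(C\otimes 1_A)(1_A\otimes E)\Rightarrow 1_A .$$
The object $A$ is *2-dualizable* if, in addition, $E$ has both a left and a right dual.

Put $e=\sigma E:A\otimes A^\vee\to I$. The *shadow* of $x:A\to A$ is
$$\langle x\rangle=C\,(x\otimes 1_{A^\vee})\,e\in\mathcal V .$$
The isomorphism $\theta:\langle xy\rangle\to\langle yx\rangle$ is defined as in [CP]. Insert a snake between $x$ and $y$ by $\zeta^{-1}$, rearrange by the symmetric monoidal constraints, and remove the original $C$ and $E$ by $\zeta$.

Let $(M',M)$ and $(N,N')$ be dual pairs of endomorphisms of $A$, and let $\phi:MN\Rightarrow NM$ be any 2-cell. Its two bicategorical traces [Pon] are
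$$\operatorname{tr}_M\phi:\ \langle N\rangle\xrightarrow{\eta_M}\langle M'MN\rangle\xrightarrow{\phi}\langle M'NM\rangle\xrightarrow{\theta}\langle NMM'\rangle\xrightarrow{\epsilon_M}\langle N\rangle,$$
$$\operatorname{tr}_N\phi:\ \langle M\rangle\xrightarrow{\eta_N}\langle MNN'\rangle\xrightarrow{\phi}\langle NMN'\rangle\xrightarrow{\theta}\langle N'NM\rangle\xrightarrow{\epsilon_N}\langle M\rangle .$$

**Theorem** ([CP, Theorem 1.1]). *If $A$ is 2-dualizable, then $\langle M\rangle$ and $\langle N\rangle$ are dualizable in $\mathcal V$, and*
$$\operatorname{tr}(\operatorname{tr}_M\phi)=\operatorname{tr}(\operatorname{tr}_N\phi)\quad\text{in }\operatorname{End}_{\mathcal V}(\mathbf 1).$$

The outer traces are the ordinary traces in $\mathcal V$. Nothing is assumed about the other objects of $\mathcal B$, and none of $M,N,\phi$ need be invertible.

### Earlier proofs

Special cases for dg algebras and dg categories are due to Lunts [Lun], Polishchuk [Pol], and Cisinski and Tabuada [CT]. We know of three general proofs.

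* Ben-Zvi and Nadler [BN] work in a symmetric monoidal $(\infty,2)$-category. They use Morse theory on a marked torus to connect the two traces by a sequence of elementary moves.
* Campbell and Ponto [CP] introduce *umbras*, which consist of four functors (two of them shadows) and eight structure maps, subject to nine further axioms. To verify the last axiom they compare each side with a third map, using a diagram with 24 vertices.
* Gaitsgory, Rozenblyum and Varshavsky [GRV, §1.3] give the most economical treatment we know, again for $(\infty,2)$-categories. It rests on the functorial theory of traces [HSS, GKRV]. There the trace is a symmetric monoidal functor on a category of objects with endomorphisms, whose morphisms are laxly commuting squares with adjointable sides. The duality data of $A$ are transported through this functor.

### What is new

The contribution of this paper is the proof. Both conclusions of the theorem follow from a single identity, Lemma 3, whose proof takes three sentences.

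We do not use the symmetric monoidal trace functor, or either of the laws behind it: the composition law and the tensor product law for bicategorical traces. We also need no second shadow, Morse theory, swallowtail identity, or invertibility of the Serre automorphism. The only outside input is coherence for symmetric monoidal bicategories, which is already implicit in the definition of $\theta$. Like [CP], we prove an equality of 2-cells and do not discuss higher homotopies.

Several ideas are borrowed.

* The notation of §2 is a bicategorical version of the diagrams with feedback of [KL, JSV].
* The 2-cells of §3 are the disks and saddles of framed field theory [Lur, DSS], and Lemma 3 is an algebraic form of a handle slide.
* Cutting a torus in two ways is the picture behind [BN] and behind Turaev's trace axiom [Tur].
* The square in §5 plays the role of the last umbra axiom, and we pass from it to the theorem by naturality, as [CP] do.

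## 2. Diagrams with loops

This section sets up a notation in which $\theta$ and $\gamma$ need not be written. It uses only $C$, $E$ and $\zeta$.

A *diagram* consists of finitely many boxes and oriented wires. Wires are labelled by objects and may have free ends, which are numbered. A box has numbered inputs and outputs, and is labelled by a 1-cell from the tensor product of its inputs to that of its outputs. A diagram is an abstract graph, with no embedding in the plane. For example, $\sigma$ is a diagram with two wires and no box. Different boxes are kept distinct even when their labels agree.

We use coherence in its usual graphical form.

> **(C)** An *acyclic* diagram $H$, meaning one without directed cycles, has a value $[H]$. This is a 1-cell, defined up to canonical isomorphism. It is jointly functorial in the labels of the boxes. Substituting an acyclic diagram $H'$ for a box labelled $[H']$ preserves the value, naturally and associatively.

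We recall why this holds. In a free symmetric monoidal bicategory on a set of objects, parallel 1-cells with the same underlying permutation are related by a unique 2-cell [GO, §1.3]. The tensor product of an unordered finite family is therefore a coherently defined pseudofunctor [GO, §2.1]. To form $[H]$, list the boxes in an order compatible with the wires, tensor each with identities, and compose.

Two such lists are connected by transpositions of adjacent unconnected boxes, and each transposition gives an interchange isomorphism. Two chains of transpositions with the same endpoints differ by the Coxeter relations. Interchange isomorphisms satisfy these relations because $\otimes$ is a pseudofunctor. They are also natural and compatible with composition, which gives the remaining assertions.

We now allow cycles. A diagram is *closed* if it has no free ends and all its wires are labelled $A$. Wires that are circles are allowed. A *piece* of a diagram is a subdiagram made of some boxes and some segments of wire.

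**Lemma 1.** *Every closed diagram $D$ has a value $[D]\in\mathcal V$, defined up to canonical isomorphism, with the following properties.*

1. *Let $D'$ be obtained from $D$ by replacing an acyclic piece $H$ with an acyclic diagram $H'$. A 2-cell $[H]\Rightarrow[H']$ induces a morphism $[D]\to[D']$, called a* move. *Moves respect composition and whiskering of 2-cells. Moves on disjoint pieces commute. A move does not change when its segments are slid along their wires without crossing one another.*
2. *We have $[D_1\sqcup D_2]=[D_1]\otimes[D_2]$, naturally in moves. Reordering the two components is $\gamma$.*
3. *A loop through boxes $x_1,\dots,x_n$, read starting from $x_1$, has value $\langle x_1\cdots x_n\rangle$. Changing the starting point is $\theta$.*

*Proof.* A *cut* of $D$ is a finite set $K$ of interior points of wires that meets every directed cycle. Let $D_K$ be the result of inserting a snake at each point of $K$. The wire arriving at such a point now ends in a box $E$, and the wire leaving it starts from a box $C$. Since $E$ has no outputs and $C$ has no inputs, $D_K$ is acyclic.

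If $K\subset K'$ are cuts, applying $\zeta$ to the extra snakes gives an isomorphism $[D_{K'}]\to[D_K]$. These isomorphisms are transitive, by the joint functoriality in (C). A union of cuts is a cut, so they identify all the $[D_K]$ consistently. Let $[D]$ be this common value.

We check that positions along wires do not matter. Sliding a cut point from $a$ to a nearby point $b$ does not change the diagram $D_K$, and we claim that the resulting identification is the identity. If $K\setminus\{a\}$ is a cut, this holds because removing the snake at $a$ and removing the snake at $b$ are the same 2-cell. In general, first add to both cuts a point on the same wire, outside the segment from $a$ to $b$. This is the same 2-cell for both cuts, and it reduces us to the previous case. Hence reparametrizing the wires acts as the identity on $[D]$.

For (1), collapse $H$ to a single box and choose a cut of the resulting diagram. It is a cut of both $D$ and $D'$, and we define the move by applying the 2-cell to that box. By (C), this commutes with enlarging the cut, so any such cut gives the same move. Also by (C), moves respect composition and whiskering. Given two disjoint pieces, collapse both before choosing the cut. The two moves then act on different boxes of one acyclic diagram, so they commute. Sliding segments is a reparametrization of the wires.

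For (2), cut the two components separately. For (3), a single cut point just before $x_1$ gives $\langle x_1\cdots x_n\rangle$. Comparing two one-point cuts through their union is exactly the definition of $\theta$. ∎

From now on $\langle x_1\cdots x_n\rangle$ denotes the loop, read cyclically, and juxtaposition of loops denotes their tensor product. A symbol $\bullet_p$ marks a point $p$ on a wire and has no effect on the value.

## 3. Two moves and the exchange identity

Let $A$ be 2-dualizable. For any objects $Y$ and $Z$, the functor
$$\mathcal B(Y\otimes A,Z)\to\mathcal B(Y,Z\otimes A^\vee),\qquad h\mapsto\hat h=(1_Y\otimes C)(h\otimes 1_{A^\vee}),$$
is an equivalence, with inverse built from $E$. We may therefore write the two duals of $e$ as $\hat L$ and $\hat S$, for some $L,S:A\to A$, so that $(\hat L,e)$ and $(e,\hat S)$ are dual pairs. The unit of the first pair and the counit of the second are morphisms
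$$\iota:\mathbf 1\to\langle L\rangle,\qquad \pi:\langle S\rangle\to\mathbf 1 .$$

For $h:A\otimes A\to A\otimes A$, put
$$Ph=\hat h\,(1_A\otimes e):A\to A .$$
This is $h$ with its second output joined to its second input through one cut point. In particular $P(1_A\otimes x)=1_A\otimes\langle x\rangle$, and $P\sigma$ is the snake.

Tensoring with $1_A$ preserves the two dual pairs, and $h\mapsto\hat h$ is fully faithful. So we have the adjunction bijections
$$\operatorname{Hom}(1_A\otimes L,\,h)\cong\operatorname{Hom}(1_A,\,Ph),\qquad \alpha\mapsto P\alpha\circ(1_A\otimes\iota),$$
$$\operatorname{Hom}(h,\,1_A\otimes S)\cong\operatorname{Hom}(Ph,\,1_A),\qquad \beta\mapsto(1_A\otimes\pi)\circ P\beta .$$
Take $h=\sigma$, and define $s:1_A\otimes L\Rightarrow\sigma$ and $t:\sigma\Rightarrow 1_A\otimes S$ by
$$Ps\circ(1_A\otimes\iota)=\zeta^{-1},\qquad (1_A\otimes\pi)\circ Pt=\zeta. \tag{$*$}$$

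These 2-cells give two moves on closed diagrams. In the displays below, $a,a'$ are the incoming ends and $b,b'$ the outgoing ends of two disjoint stretches of a diagram. The stretches may lie on the same loop or on different loops.

* Given a point $p$ and a box $L$, apply $s$ to a short segment around $p$ together with that box:
$$s_p:\quad (a\bullet_p b,\ \ a'\,L\,b')\ \longmapsto\ (a\,b',\ \ a'\,b).$$
* Given distinct points $p$ and $q$, short segments around them form a copy of $\sigma$. We number the ends so that the segment at $p$ runs from input 2 to output 1, and the segment at $q$ from input 1 to output 2. Apply $t$:
$$t_{pq}:\quad (a\bullet_p b,\ \ a'\bullet_q b')\ \longmapsto\ (a\,S\,b',\ \ a'\,b).$$

**Lemma 2 (cancellation).**

1. *Creating a loop $\langle L\rangle$ by $\iota$ and then joining it to an existing wire by $s_p$ is the identity.*
2. *If $q$ comes before $p$ on the same wire, then splitting off a loop $\langle S\rangle$ by $t_{pq}$ and removing it by $\pi$ is the identity.*

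*Proof.* In (1), use one cut point on the new loop. Then $s_p$ is $Ps$, and its result is the original diagram with an extra snake at $p$. In (2), use one cut point between $q$ and $p$. Then the source is the original diagram with an extra snake, and $t_{pq}$ is $Pt$. In both cases Lemma 1 identifies the extra snake with a plain wire by $\zeta$, so the assertions are the two equations $(*)$. ∎

**Lemma 3 (exchange).** *In a closed diagram, fix a box $L$ and distinct points $p,q$. Let $p^+$ be a point just after $p$, and $q^-$ a point just before $q$. Then*
$$t_{pq}\circ s_{p^+}=t_{pq}\circ s_{q^-}.$$

*Proof.* On each side the two moves act on disjoint pieces, so we may perform $t_{pq}$ first. Afterwards $q^-$ and $p^+$ lie on the same wire, namely the wire $a'b$ in the description of $t_{pq}$. The remaining moves $s_{q^-}$ and $s_{p^+}$ are therefore equal, by Lemma 1(1). ∎

## 4. Shadows of dual pairs are dual

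**Lemma 4.** *Let $(u,v)$ be a dual pair of endomorphisms of $A$. Then $(\langle u\rangle,\langle v\rangle)$ is a dual pair in $\mathcal V$, with*
$$\mathrm{coev}:\ \mathbf 1\xrightarrow{\iota}\langle L\rangle\xrightarrow{\eta}\langle L\,u\bullet_r v\rangle\xrightarrow{s_r}\langle u\rangle\langle v\rangle,$$
$$\mathrm{ev}:\ \langle\bullet_q v\rangle\langle u\,\bullet_p\rangle\xrightarrow{t_{pq}}\langle S\,v\,u\rangle\xrightarrow{\epsilon}\langle S\rangle\xrightarrow{\pi}\mathbf 1 .$$

*Proof.* We put a bar on the box that is present at the start. The composite $(1\otimes\mathrm{ev})\circ(\mathrm{coev}\otimes1)$ is
$$\langle\bar u\rangle\xrightarrow{\eta\circ\iota}\langle L\,u\bullet_q v\rangle\langle\bar u\,\bullet_p\rangle\xrightarrow{s_{q^-}}\langle u\rangle\langle\bullet_q v\rangle\langle\bar u\,\bullet_p\rangle\xrightarrow{t_{pq}}\langle u\rangle\langle S\,v\,\bar u\rangle\xrightarrow{\pi\circ\epsilon}\langle u\rangle .$$
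By Lemma 3 we may replace $s_{q^-}$ with $s_{p^+}$. The middle term becomes the single loop $\langle u\bullet_q v\,\bar u\,\bullet_p\rangle$. Now $\eta$ is disjoint from $s_{p^+}$, and $\epsilon$ is disjoint from $t_{pq}$. Commuting both pairs gives
$$\langle\bar u\rangle\xrightarrow{s_{p^+}\circ\,\iota}\langle\bar u\rangle\xrightarrow{\eta}\langle u\bullet_q v\,\bar u\,\bullet_p\rangle\xrightarrow{\epsilon}\langle u\bullet_q\bullet_p\rangle\xrightarrow{\pi\circ t_{pq}}\langle u\rangle .$$
The outer arrows are identities by Lemma 2. The inner two compose to the identity by a triangle identity for $(u,v)$.

The composite $(\mathrm{ev}\otimes1)\circ(1\otimes\mathrm{coev})$ is
$$\langle\bar v\rangle\xrightarrow{\eta\circ\iota}\langle\bullet_q\bar v\rangle\langle L\,u\bullet_p v\rangle\xrightarrow{s_{p^+}}\langle\bullet_q\bar v\rangle\langle u\,\bullet_p\rangle\langle v\rangle\xrightarrow{t_{pq}}\langle S\,\bar v\,u\rangle\langle v\rangle\xrightarrow{\pi\circ\epsilon}\langle v\rangle .$$
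Replace $s_{p^+}$ with $s_{q^-}$, so that the middle term becomes $\langle\bullet_q\bar v\,u\bullet_p v\rangle$. The same two commutations and cancellations leave
$$\langle\bar v\rangle\xrightarrow{\eta}\langle\bar v\,u\,v\rangle\xrightarrow{\epsilon}\langle v\rangle,$$
which is the identity by the other triangle identity. ∎

## 5. Proof of the theorem

Apply Lemma 4 to $(N,N')$ and $(M',M)$. It shows that $\langle N\rangle$ and $\langle M\rangle$ are dualizable. Traces in $\mathcal V$ may be computed with any duality data. So for endomorphisms $f$ of $\langle N\rangle$ and $g$ of $\langle M\rangle$,
$$\operatorname{tr}f=\mathrm{ev}_N\circ\gamma\circ(f\otimes1)\circ\mathrm{coev}_N,\qquad \operatorname{tr}g=\mathrm{ev}_M\circ\gamma\circ(1\otimes g)\circ\mathrm{coev}_M .$$

Define
$$\omega:\ \mathbf 1\xrightarrow{\iota}\langle L\rangle\xrightarrow{\eta_M,\ \eta_N}\langle L\,M'M\,NN'\rangle\xrightarrow{\phi}\langle L\,M'\bullet_p NM\bullet_q N'\rangle,$$
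$$\kappa:\ \langle S\,N'N\,MM'\rangle\xrightarrow{\epsilon_N,\ \epsilon_M}\langle S\rangle\xrightarrow{\pi}\mathbf 1 .$$
By Lemma 3, the following square commutes:
$$
\begin{array}{ccc}
\langle L\,M'\bullet_p NM\bullet_q N'\rangle&\xrightarrow{\ \ s_{q^-}\ \ }&\langle M'\bullet_p NM\rangle\,\langle\bullet_q N'\rangle\\[4pt]
{\scriptstyle s_{p^+}}\big\downarrow&&\big\downarrow{\scriptstyle t_{pq}}\\[4pt]
\langle M'\bullet_p\rangle\,\langle NM\bullet_q N'\rangle&\xrightarrow{\ \ t_{pq}\ \ }&\langle S\,N'N\,MM'\rangle .
\end{array}
$$
Precompose it with $\omega$ and postcompose it with $\kappa$. We identify the two routes.

**The route through the upper right corner.** The moves $\eta_M$ and $\phi$ are disjoint from $s_{q^-}$, so they may be performed after it. The move $\epsilon_M$ is disjoint from $t_{pq}$, so it may be performed before it. The moves then occur in the order
$$(\iota,\ \eta_N,\ s_{q^-}),\qquad(\eta_M,\ \phi,\ \epsilon_M),\qquad(t_{pq},\ \epsilon_N,\ \pi).$$
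The first group is $\mathrm{coev}_N:\mathbf 1\to\langle N\rangle\langle N'\rangle$. The second acts only on the loop $\langle N\rangle$, where it is $\operatorname{tr}_M\phi$ by Lemma 1(3). The third is $\mathrm{ev}_N\circ\gamma$ by Lemma 1(2). This route is therefore $\operatorname{tr}(\operatorname{tr}_M\phi)$.

**The route through the lower left corner.** Here $\eta_N$ and $\phi$ are disjoint from $s_{p^+}$, and $\epsilon_N$ is disjoint from $t_{pq}$. The moves may be performed in the order
$$(\iota,\ \eta_M,\ s_{p^+}),\qquad(\eta_N,\ \phi,\ \epsilon_N),\qquad(t_{pq},\ \epsilon_M,\ \pi).$$
The first group is $\mathrm{coev}_M:\mathbf 1\to\langle M'\rangle\langle M\rangle$. The second is $1\otimes\operatorname{tr}_N\phi$, and the third is $\mathrm{ev}_M\circ\gamma$. This route is therefore $\operatorname{tr}(\operatorname{tr}_N\phi)$.

Since the square commutes, $\operatorname{tr}(\operatorname{tr}_M\phi)=\operatorname{tr}(\operatorname{tr}_N\phi)$. ∎

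**Remark (other choices of shadow).** In the umbra formulation of the theorem in [CP], one side is computed with a second shadow. It comes from different duality data for $A$, built from the duals of $E$ and $C$. That formulation follows too. The proof of Lemma 1 is unchanged if each cut point carries its own choice of $(A^\vee,C,E,\zeta)$. The shadows arising from any two choices are thus naturally isomorphic, compatibly with $\theta$. The two versions of $\operatorname{tr}_N\phi$ are then conjugate, so they have the same trace.
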